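\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ld}{\mathscr{L}^{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\textbf{A Short Proof of the Sharpness of the Osgood Criterion\\ for Divergence-free Vector Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colombo and Kumar proved that, for each non-Osgood modulus $\omega$, some divergence-free field $v\in C_tC^\omega_x$ carries two different non-negative, absolutely continuous solutions of the continuity equation with the same initial datum. We give a short, self-contained proof. The densities we obtain are bounded, and the ODE has more than one solution from every initial point. The field is a sequence of alternating sawtooth shears, as in the work of Liss, Luan and Tan, but its analysis is reduced to two elementary observations:
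\begin{enumerate}[label=(\roman*)]
\item A one-step induction on line segments shows that the backward flow spreads the unit cube into a density not exceeding $1/4$ at time zero.
\item Composing this density with the flow map gives a second solution, by an explicit formula.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

How much spatial regularity of a bounded continuous field $v:[0,T]\times\R^d\to\R^d$ is needed for the problem
\begin{equation}\tag{ODE}\label{eq:ODE}
\dot\gamma(t)=v(t,\gamma(t)),\qquad \gamma(0)=\bar x
\end{equation}
to have only one solution? The classical answer is given in terms of a \emph{modulus of continuity}, that is, a continuous, strictly increasing, concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. Let $C^\omega(\R^d)$ be the space of vector fields $u$ for which
\[
\|u\|_{C^\omega}:=\|u\|_{L^\infty}+\sup_{x\ne y}\frac{|u(x)-u(y)|}{\omega(|x-y|)}<\infty,
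\]
and write $v_t:=v(t,\cdot)$. By Osgood's theorem \cite{Osg}, uniqueness holds if $\|v_t\|_{C^\omega}$ is integrable in time and $\int_0^1 dr/\omega(r)=\infty$. We call $\omega$ \emph{non-Osgood} in the opposite case,
\begin{equation}\label{eq:nonOsgood}
\int_0^1\frac{dr}{\omega(r)}<\infty .
\end{equation}

The same question can be asked for the continuity equation
\begin{equation}\tag{PDE}\label{eq:PDE}
\partial_t\mu_t+\diver(\mu_tv_t)=0,\qquad \mu_0=\bar\mu .
\end{equation}
A solution is a weakly-$*$ continuous curve of finite measures satisfying
\[
\int\varphi\,d\mu_t=\int\varphi\,d\bar\mu+\int_0^t\!\!\int\nabla\varphi\cdot v_s\,d\mu_s\,ds\qquad\forall t\in[0,T],\quad\forall\varphi\in C_c^\infty(\R^d).
\]
Ambrosio and Bernard \cite{AB} showed that Osgood's hypothesis gives uniqueness here too. Under \eqref{eq:nonOsgood} it is easy to make a single trajectory branch, and so to produce two Dirac solutions. It is harder to do this for a positive volume of trajectories of a divergence-free field.

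Elgindi and Liss \cite{EL} achieved this for moduli $r|\log r|^p$ with $p$ large enough. The general case was settled by Colombo and Kumar \cite[Theorem 1.1]{CK}. Building on \cite{Kum,BCK}, they move many generations of nested cubes in parallel, and obtain the field and the density from two fixed-point arguments. Liss, Luan and Tan \cite{LLT} then found bounded non-unique solutions on $\mathbb T^2$, for a field in $L^\infty_tC^\omega_x$ made of alternating sawtooth shears. They deduce this from a theorem on anomalous dissipation. Its proof bounds the leakage of Fourier mass at each step, averages over the phases of the shears, and selects phases that work for all diffusivities at once.

The purpose of this note is to give a direct proof of the following statement.

\begin{thm}\label{thm:main}
Let $d\ge2$, let $T>0$, and let $\omega$ be a non-Osgood modulus of continuity. Then there is a divergence-free field $v\in C([0,T];C^\omega(\R^d))$ with the following properties.
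\begin{enumerate}[label=\textup{(\alph*)}]
\item For some $\bar\mu\ll\Ld$, \eqref{eq:PDE} has two distinct solutions $\mu^1,\mu^2\in C_{w^*}([0,T];\mathcal M_+(\R^d))$. Both are compactly supported and satisfy $\mu^i_t\le\Ld$ for every $t\in[0,T]$.
\item For every $\bar x\in\R^d$, \eqref{eq:ODE} has at least two solutions.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{CK}, where absolute continuity holds for almost every time and trajectories branch from a set of positive measure. Examples as in (b) are classical for fields that are merely continuous; see \cite{Har}.

The proof uses only basic measure theory, and its one substantial step is the short induction in Lemma~\ref{lem:segments}. It needs neither the nested cubes, auxiliary modulus, fixed points and superposition principle of \cite{CK}, nor the diffusion, Fourier analysis and choice of phases of \cite{LLT}. We also do not call on an existing mixing flow such as that of \cite{ACM}. We make no claim about anomalous dissipation, which is the main result of \cite{LLT}.

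Several ingredients come from earlier work. Alternating sawtooth shears of increasing frequency appear in \cite{DEIJ,EL}. The choice of dyadic frequencies and constant shear strength, which fits every non-Osgood modulus, is that of \cite[Section 2]{LLT}. Up to phases, constants and the parametrization of time, our field is theirs run backward. Lemma~\ref{lem:segments} plays stretching against cutting, in the manner of the Lasota--Yorke inequality \cite{LY} and of the growth lemmas for billiards \cite{CM}. For time-periodic sawtooth shears, invariant cones and an estimate of this kind were used by Elgindi, Liss and Mattingly \cite[Lemma 3.2]{ELM}. Deriving non-uniqueness from mixing in finite time goes back to Aizenman \cite{Aiz} and Depauw \cite{Dep}. Our contribution is to observe that a one-sided bound on segments is enough, that it survives the growing frequencies, and that it yields the whole theorem at once.

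Section~\ref{sec:prelim} introduces the shears and proves two lemmas. In Section~\ref{sec:traj} we assemble the field and prove part (b). Section~\ref{sec:dens} proves part (a). It ends with a variant supported in a cube, which is not needed for Theorem~\ref{thm:main}.

\section{Notations and basic lemmas}\label{sec:prelim}

We write $Q:=[-\frac12,\frac12]^d$, and $|A|$ for the Lebesgue measure of a subset $A$ of $\R$ or $\R^d$. A \emph{box} is a product of $d$ non-empty bounded open intervals. A map $F:\R^d\to\R^d$ \emph{preserves volume} if $F_\#\Ld=\Ld$, where $\#$ denotes the push-forward. Such a map need not be injective.

\subsection{The shears}

Let $h$ be the $2$-periodic function with $h(s)=|s|-\frac12$ on $[-1,1]$. It has slope $\pm1$ between consecutive integers. For $n\ge0$, set $a_n:=e_1$ if $n$ is even and $a_n:=e_2$ if $n$ is odd, and define
\begin{equation}\label{eq:un}
u_n(x):=9\cdot2^{-n}\,h(2^n\,x\cdot a_{n+1})\,a_n,\qquad\text{so that}\qquad \|u_n\|_{L^\infty}=9\cdot2^{-n-1},\quad \Lip(u_n)=9 .
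\end{equation}
The field $u_n$ points along $a_n$ and does not vary in that direction. Hence it is divergence-free, and for each $\theta\in\R$ the map $\id+\theta u_n$ is a volume-preserving homeomorphism with inverse $\id-\theta u_n$. We compose these maps as follows:
\begin{equation}\label{eq:Phin}
\Phi_0:=\id,\qquad \Phi_{n+1}:=(\id+u_n)\circ\Phi_n .
\end{equation}

\subsection{Stretching and cutting}

The next lemma shows that $\Phi_n(Q)$ fills at most about a quarter of any segment that points roughly along $a_n$ and is much longer than $4^{-n}$.

\begin{lem}\label{lem:segments}
Let $Q'$ be a translate of $Q$, and let $n\ge0$. Let $I$ be a bounded interval and $\gamma:I\to\R^d$ an affine map whose velocity $w$ satisfies $|w\cdot a_n|\ge|w\cdot a_{n+1}|$ and $w\cdot a_n\neq0$. Then
\begin{equation}\label{eq:segments}
\big|\{s\in I:\gamma(s)\in\Phi_n(Q')\}\big|\le\frac{4^{-n}}{|w\cdot a_n|}+\frac{1-2^{-n}}{4}\,|I| .
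\end{equation}
\end{lem}

\begin{proof}
For $n=0$ the bound holds because $Q'$ has width $1$ in the direction $a_0$.

Assume the statement for $n$, and let $\gamma$ satisfy the hypothesis for $n+1$. Since $a_{n+2}=a_n$, the number $\lambda:=|w\cdot a_{n+1}|$ is positive and $|w\cdot a_n|\le\lambda$. By \eqref{eq:Phin},
\[
\gamma(s)\in\Phi_{n+1}(Q')\quad\Longleftrightarrow\quad\tilde\gamma(s):=\gamma(s)-u_n(\gamma(s))\in\Phi_n(Q').
\]
Cut $I$ at the points where $2^n\gamma(s)\cdot a_{n+1}$ is an integer. This produces at most $2+2^n\lambda|I|$ intervals. On each of them $\tilde\gamma$ is affine, with velocity $\tilde w=w\pm9\lambda a_n$, and
\[
|\tilde w\cdot a_n|\ge8\lambda,\qquad|\tilde w\cdot a_{n+1}|=\lambda .
\]
So the statement for $n$ applies to $\tilde\gamma$ on each interval. Adding up, we obtain
\[
\big|\{s\in I:\gamma(s)\in\Phi_{n+1}(Q')\}\big|\le\big(2+2^n\lambda|I|\big)\frac{4^{-n}}{8\lambda}+\frac{1-2^{-n}}4|I|=\frac{4^{-n-1}}{\lambda}+\frac{1-2^{-n-1}}4|I| .\qedhere
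\]
\end{proof}

\subsection{Moduli of continuity}

The modulus enters only through the time allotted to each shear. Using \eqref{eq:nonOsgood}, we define
\begin{equation}\label{eq:times}
\Omega(r):=\int_0^r\frac{ds}{\omega(s)},\qquad t_n:=T\sqrt{\frac{\Omega(2^{-n})}{\Omega(1)}},\qquad\tau_n:=t_n-t_{n+1}.
\end{equation}
Then $t_0=T$, and $t_n$ decreases strictly to $0$. The square root is there to produce the factor $t_n$ in the following standard interpolation estimate, which will give continuity at time zero.

\begin{lem}\label{lem:modulus}
There is $C=C(\omega,T)$ such that, if $\|u\|_{L^\infty}\le K2^{-n}$ and $\Lip(u)\le K$, then $\|u\|_{C^\omega}\le CK\,t_n\tau_n$.
\end{lem}

\begin{proof}
Put $r:=2^{-n}$. We have $\min\{z,r\}\le\frac{r}{\omega(r)}\,\omega(z)$ for all $z\geq0$, by concavity if $z\le r$ and by monotonicity if $z>r$. Since $|u(x)-u(y)|\le2K\min\{|x-y|,r\}$ and $\omega(r)\le\omega(1)$, it follows that
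\[
\|u\|_{C^\omega}\le(2+\omega(1))K\,\frac r{\omega(r)} .
\]
To conclude, note that
\[
\frac r{\omega(r)}\le2\int_{r/2}^r\frac{ds}{\omega(s)}=\frac{2\Omega(1)}{T^2}\,(t_n^2-t_{n+1}^2)\le\frac{4\Omega(1)}{T^2}\,t_n\tau_n.\qedhere
\]
\end{proof}

\section{Non-uniqueness of trajectories from every point}\label{sec:traj}

We label trajectories by their position at the \emph{final} time $T$. Both parts of Theorem~\ref{thm:main} come from the following proposition.

\begin{prop}\label{prop:flow}
There are a divergence-free field $v\in C([0,T];C^\omega(\R^d))$ and a continuous map $(t,y)\mapsto X_t(y)$ from $[0,T]\times\R^d$ to $\R^d$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X_T=\id$, and $\partial_tX_t(y)=v(t,X_t(y))$ for all $t\in[0,T]$ and $y\in\R^d$;
\item $X_t$ preserves volume for every $t\in[0,T]$, and is a homeomorphism for $t>0$;
\item for every translate $Q'$ of $Q$ and every Borel set $A\subset\R^d$,
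\begin{equation}\label{eq:spread}
|Q'\cap X_0^{-1}(A)|\le\tfrac14|A| .
\end{equation}
\end{enumerate}
\end{prop}

By (i), the displacement $|X_t(y)-y|$ is bounded. In particular $X_0$ is proper, and so maps closed sets to closed sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(b)}]
Each $y\in X_0^{-1}(\bar x)$ gives a solution $t\mapsto X_t(y)$ of \eqref{eq:ODE} that ends at $y$. So it is enough to show that $X_0^{-1}(\bar x)$ has at least two points. If it does not, it lies in the interior of some translate $Q'$ of $Q$. The closed set $X_0(\R^d\setminus\inter Q')$ then misses $\bar x$, and hence misses a box $R\ni\bar x$. This means that $X_0^{-1}(R)\subset Q'$. Now (ii) and (iii) give
\[
|R|=|X_0^{-1}(R)|=|Q'\cap X_0^{-1}(R)|\le\tfrac14|R|,
\]
which is impossible.
\end{proof}

\subsection{Overview of the construction}

Going backward from time $T$, we apply the shears $u_0,u_1,u_2,\dots$ one at a time, with $u_n$ acting during $[t_{n+1},t_n]$. Each shear works at a single dyadic scale and has the same strength. Its cost in time is therefore about $2^{-n}/\omega(2^{-n})$, and these costs are summable precisely under \eqref{eq:nonOsgood}. The shears shrink like $2^{-n}$, so the maps $\Phi_n$ converge uniformly. By Lemma~\ref{lem:segments}, however, $\Phi_n(Q)$ is already spread out at the much smaller scale $4^{-n}$. In the limit, the set $Q$ is replaced by a density of size at most $1/4$.

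\subsection{Proof of Proposition~\ref{prop:flow}}

\noindent\textbf{Step 1: The velocity field.} Let $\chi(s):=3s^2-2s^3$ and $\chi_n(t):=\chi\big((t_n-t)/\tau_n\big)$ for $t\in[t_{n+1},t_n]$. Then $0\le\chi_n\le1$, $\chi_n(t_n)=0$ and $\chi_n(t_{n+1})=1$. Moreover, $\dot\chi_n$ vanishes at both endpoints and $|\dot\chi_n|\le2/\tau_n$. Define
\begin{equation}\label{eq:v}
v_t:=\dot\chi_n(t)\,u_n\quad\text{for }t\in[t_{n+1},t_n],\qquad v_0:=0 .
\end{equation}
This field is divergence-free, and $t\mapsto v_t\in C^\omega(\R^d)$ is continuous on $(0,T]$. By \eqref{eq:un} and Lemma~\ref{lem:modulus}, $\|v_t\|_{C^\omega}\le18\,C\,t_n$ on $[t_{n+1},t_n]$. So continuity holds at $t=0$ as well.

\smallskip
\noindent\textbf{Step 2: The flow.} Define
\[
X_t:=\big(\id+\chi_n(t)u_n\big)\circ\Phi_n\quad\text{for }t\in[t_{n+1},t_n].
\]
By \eqref{eq:Phin} the definitions agree at the common endpoints, where $X_{t_n}=\Phi_n$. Each of these maps is a volume-preserving homeomorphism. Since $u_n$ is constant along $a_n$,
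\[
\partial_tX_t=\dot\chi_n(t)\,u_n\circ\Phi_n=\dot\chi_n(t)\,u_n\circ X_t=v_t\circ X_t .
\]
As $v$ is bounded and continuous, $X_t$ converges uniformly as $t\to0$ to a continuous map $X_0$, and (i) holds on all of $[0,T]$. For $\varphi\in C_c(\R^d)$, the functions $\varphi\circ\Phi_n$ are supported in a fixed ball and converge uniformly to $\varphi\circ X_0$. Hence $\int\varphi\circ X_0\,dy=\int\varphi\,dy$, which completes (ii).

\smallskip
\noindent\textbf{Step 3: The bound \eqref{eq:spread}.} Let $R$ be a box with shortest side $\ell$. Slice $R$ into segments parallel to $a_n$, and apply Lemma~\ref{lem:segments} to each of them with $w=a_n$. By Fubini's theorem,
\[
|Q'\cap\Phi_n^{-1}(R)|=|\Phi_n(Q')\cap R|\le\Big(\frac{4^{-n}}\ell+\frac14\Big)|R| .
\]
Since $R$ is open and $\Phi_n\to X_0$, we have $\one_R\circ X_0\le\liminf_n\one_R\circ\Phi_n$. Fatou's lemma then gives \eqref{eq:spread} for $A=R$. Finally, any Borel set $A$ can be covered by countably many boxes of total volume arbitrarily close to $|A|$, so \eqref{eq:spread} holds in general. \qed

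\section{Non-uniqueness of transported densities}\label{sec:dens}

Let $v$ and $X$ be as in Proposition~\ref{prop:flow}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(a)}]
For a bounded Borel function $f$ with compact support, set $\mu^f_t:=(X_t)_\#(f\Ld)$. These measures are supported in a fixed ball and are weakly-$*$ continuous in $t$. By (ii), $|\mu^f_t|\le\|f\|_{L^\infty}\Ld$. By (i), for every $\varphi\in C_c^\infty(\R^d)$,
\[
\int\varphi\,d\mu^f_t-\int\varphi\,d\mu^f_0=\int f(y)\int_0^t(\nabla\varphi\cdot v_s)(X_s(y))\,ds\,dy=\int_0^t\!\!\int\nabla\varphi\cdot v_s\,d\mu^f_s\,ds .
\]
Thus $\mu^f$ solves the continuity equation, and $\mu^f_T=f\Ld$.

By \eqref{eq:spread}, we can write $\bar\mu:=(X_0)_\#(\one_Q\Ld)=\bar\rho\,\Ld$, where $\bar\rho$ is a compactly supported Borel function with $0\le\bar\rho\le\frac14$. The function $\bar\rho\circ X_0$ also has compact support, because $X_0$ is proper. Take
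\begin{equation}\label{eq:two}
\mu^1_t:=(X_t)_\#\big(\one_Q\,\Ld\big),\qquad\mu^2_t:=(X_t)_\#\big((\bar\rho\circ X_0)\,\Ld\big).
\end{equation}
Both are non-negative solutions bounded by $\Ld$. Since $X_0$ preserves volume,
\[
\mu^2_0=\bar\rho\,(X_0)_\#\Ld=\bar\rho\,\Ld=\mu^1_0 .
\]
They are distinct, because $\mu^1_T=\one_Q\Ld$ while $\mu^2_T\le\frac14\Ld$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{A variant supported in a cube}

The fields in \cite[Propositions 3.1 and 4.1]{CK} are supported in $Q$, and the initial density there is $\one_Q$. A cut-off gives both statements with a single field.

\begin{prop}\label{prop:cube}
Under the assumptions of Theorem~\ref{thm:main}, there is a divergence-free field $\tilde v\in C([0,T];C^\omega(\R^d))$, supported in $Q$, for which \eqref{eq:ODE} has at least two solutions from every $\bar x\in\inter Q$. Moreover, besides the stationary solution $\one_Q\Ld$, \eqref{eq:PDE} has a solution $\mu$ with $0\le\mu_t\le2\cdot\one_Q\Ld$ for all $t$ and $\mu_0=\one_Q\Ld\ne\mu_T$.
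\end{prop}

\begin{proof}
\textbf{Step 1: The cut-off.} Since $h$ has mean zero, it has a bounded primitive $H$. Put $\psi_n(x):=9\cdot4^{-n}H(2^nx\cdot a_{n+1})$. Choose $\zeta_n\in C_c^\infty(\inter Q)$ equal to $1$ on $(1-2^{-n-1})Q$, with $|\nabla^j\zeta_n|\lesssim_d2^{jn}$ for $j=0,1,2$. The field
\[
\tilde u_n:=\partial_{a_{n+1}}(\zeta_n\psi_n)\,a_n-\partial_{a_n}(\zeta_n\psi_n)\,a_{n+1}
\]
is divergence-free, is supported in $Q$, and equals $u_n$ on $(1-2^{-n-1})Q$. It satisfies $\|\tilde u_n\|_{L^\infty}\lesssim_d2^{-n}$ and $\Lip(\tilde u_n)\lesssim_d1$.

Define $\tilde v$ by \eqref{eq:v} with $\tilde u_n$ in place of $u_n$. As before, Lemma~\ref{lem:modulus} gives $\tilde v\in C([0,T];C^\omega(\R^d))$. On any compact subset of $\inter Q$, we have $\tilde v_t=v_t$ for all small $t$. On each interval $[t_n,T]$ the field $\tilde v$ is uniformly Lipschitz in space, so its flow there consists of volume-preserving homeomorphisms that map $Q$ onto itself.

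\smallskip
\noindent\textbf{Step 2: Trajectories.} Let $\bar x\in\inter Q$. We showed in Section~\ref{sec:traj} that $X_0^{-1}(\bar x)$ contains two points $y\neq y'$. For large $n$, the curves $X_t(y)$ and $X_t(y')$ are trajectories of $\tilde v$ on $[0,t_n]$. They differ at $t_n$, since $X_{t_n}$ is injective. We extend them to $[0,T]$ by the flow of $\tilde v$.

\smallskip
\noindent\textbf{Step 3: Densities.} Let $A:=\frac12Q$. Since $|X_0^{-1}(A)|>0$, there is a translate $Q'$ of $Q$ for which $F:=Q'\cap X_0^{-1}(A)$ has positive measure. By \eqref{eq:spread}, $(X_0)_\#(\one_F\Ld)=\rho\,\Ld$ with $0\le\rho\le\frac14\one_A$. The function $g:=\one_F-\rho\circ X_0$ vanishes outside $X_0^{-1}(A)$, satisfies $|g|\le1$, and is at least $\frac34$ on $F$.

As in the proof of part (a), $\sigma_t:=(X_t)_\#(g\Ld)$ solves the continuity equation for $v$, with $\sigma_0=0$ and $|\sigma_t|\le\Ld$. For small $t$ it is supported in $\frac34Q$, because $X_t\to X_0$ uniformly. So for large $n$ it also solves the equation for $\tilde v$ on $[0,t_n]$. Moreover $\sigma_{t_n}\ne0$, since $X_{t_n}$ is a homeomorphism. For $t>t_n$, redefine $\sigma_t$ as the push-forward of $\sigma_{t_n}$ by the flow of $\tilde v$. Then $|\sigma_t|\le\one_Q\Ld$ for all $t$, and $\sigma_T\ne0$.

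Finally, $\one_Q\Ld$ is a stationary solution, as $\tilde v$ is divergence-free and supported in $Q$. Hence $\mu_t:=\one_Q\Ld+\sigma_t$ has the required properties.
\end{proof}

\end{document}
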